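\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypotheses}[theorem]{Hypotheses}

\begin{document}

\title[Discrete weak KAM solutions: a short proof]
{A short proof of the classification of discrete weak KAM solutions
on quasi-periodic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37J51; Secondary: 52C23, 82D25}
\keywords{discrete weak KAM solution, Busemann function, Ma\~n\'e potential,
linear repetitivity, Frenkel-Kontorova model}

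\begin{abstract}
Garibaldi, Petite and Thieullen proved that a non-degenerate twist interaction
over a linearly repetitive substrate has exactly three types of weak KAM
solutions. We give a short self-contained proof of their full theorem. Up to a
bounded error, every solution is one of two Busemann functions or their
minimum, and this holds without any hypothesis on the substrate. Linear
repetitivity serves only to give these two functions asymptotic slopes. As a
by-product, the theorem extends to all quasi-periodic sets with uniform pattern
frequencies.
\end{abstract}

\maketitle

\section{Introduction}

In a model of Frenkel-Kontorova type, atoms sit at points $x_k$ of the real
line, and each pair of neighbors contributes an action $E(x_k,x_{k+1})$. The
function $E\colon\R\times\R\to\R$ accounts both for the elastic force between
the atoms and for the substrate on which they lie.

We call \textit{chain} a finite sequence $(x_0,\ldots,x_n)$ with $n\geq1$ steps,
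\textit{ray} a sequence $(x_k)_{k\leq0}$, and \textit{configuration} a sequence
$(x_k)_{k\in\Z}$. The action of a chain is
$E(x_0,\ldots,x_n):=\sum_{k=0}^{n-1}E(x_k,x_{k+1})$. The \textit{ground action}
and the \textit{Ma\~n\'e potential} are
\begin{align*}
\bar E&:=\lim_{n\to+\infty}\frac{e_n}{n},\qquad\text{where }
e_n:=\inf_{x_0,\ldots,x_n}E(x_0,\ldots,x_n),\\
S(x,y)&:=\inf_{n\geq1}\ \inf_{x=x_0,\ldots,x_n=y}
\big\{E(x_0,\ldots,x_n)-n\bar E\big\}.
\end{align*}
A \textit{weak KAM solution} is a continuous function $u\colon\R\to\R$ such that
\[
\forall\,y\in\R,\qquad u(y)+\bar E=\min_{x\in\R}\{u(x)+E(x,y)\}.
\]
A chain, a ray or a configuration is \textit{$u$-calibrated} if
\[
E(x_m,\ldots,x_n)-(n-m)\bar E=u(x_n)-u(x_m)
\]
for all indices $m<n$. It is \textit{Ma\~n\'e calibrated} if the same equalities
hold with $S(x_m,x_n)$ on the right-hand side.

Weak KAM solutions were introduced for Lagrangian systems by
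Fathi~\cite{Fathi}, and studied on non-compact manifolds by
Contreras~\cite{Contreras} and by Fathi and Maderna~\cite{FM}. For the discrete
theory, see~\cite{CG,GT,Zavidovique}. Over a quasicrystal, minimizing
configurations were studied by Gambaudo, Guiraud and Petite~\cite{GGP}, and
Ma\~n\'e calibrated ones by Garibaldi, Petite and Thieullen~\cite{GPT17}. The
latter authors then obtained the following classification, whose precise form is
theorem~\ref{thm:main} below.

\begin{theorem}[\cite{GPT24}]\label{thm:intro}
A weakly twist interaction model with $\inf_xE(x,x)>\bar E$ has Lipschitz weak
KAM solutions. If it is pattern equivariant with respect to a linearly
repetitive quasi-periodic set, its solutions form three non-empty classes: those
that are sublinear at both ends of $\R$, those that grow linearly at both ends,
and those that are sublinear at one end, determined by $E$, and grow linearly at
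the other. The third class consists of the solutions that calibrate no
configuration. Within each class, differences of solutions are bounded.
\end{theorem}

To our knowledge, the proof in~\cite{GPT24} is the only one available. It
constructs solutions by applying the Schauder-Tychonoff theorem to localized
Lax-Oleinik operators. It then analyses the chains realizing $e_n$, called
fundamental configurations, by moving atoms between occurrences of a pattern and
using several results of~\cite{GPT17}. This gives the growth of $S$, from which
the classification is deduced. The proof presented here differs in three ways.

First, solutions are given by Busemann's formula. The obstacle to this method
pointed out in~\cite{GPT24} is removed by the two inequalities
\eqref{eq:sandwich}, so no fixed point theorem is needed. Second, we classify
the solutions before studying their growth. A calibrated ray passes close to
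every point of a half-line, and so determines the solution there up to a bounded
error. Third, fundamental configurations are not used. Subadditivity gives $S$
an asymptotic slope in each direction, and the definition of $\bar E$ forces the
smaller slope to vanish.

Several ingredients are known, and we reprove those we use. Busemann functions
in weak KAM theory go back to~\cite{Contreras}; see~\cite{AGW,Wang} for max-plus
and network versions. Inequality~\eqref{eq:deletion} is a case of Aubry's
crossing lemma~\cite{ALD}, and its consequence for closed chains is found
in~\cite{GPT17}. The \textit{a priori} bounds on solutions and jumps, the
construction of configurations as limits of optimal chains, and the idea of
taking the minimum of two solutions follow~\cite{GPT24}. Lemma~\ref{lem:slopes}
and its proof are a one-dimensional case of the uniform subadditive ergodic
theorem of Damanik and Lenz~\cite{DL}, which builds on~\cite{LP}. The two slopes
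play the part of the stable norm of Davini and Siconolfi~\cite{DS}, who relate
its degeneracy to the existence of correctors.

\section{Main results}

Our assumptions are those of~\cite{GPT24}.

\begin{hypotheses}
An \textit{interaction model} is a continuous function $E$ on $\R\times\R$ such
that
\begin{enumerate}
\item[(H1)] $\inf_{x,y}E(x,y)>-\infty$ and $\sup_xE(x,x)<+\infty$;
\item[(H2)] for each $\rho>0$, there is $L(\rho)>0$ such that $E$ is
$L(\rho)$-Lipschitz in each variable on the strip $\{|y-x|\leq\rho\}$;
\item[(H3)] $\inf_{|y-x|\geq\rho}E(x,y)/|y-x|\to+\infty$ as $\rho\to+\infty$.
\end{enumerate}
It is \textit{weakly twist} if moreover
\begin{enumerate}
\item[(H4)] $E$ is $C^2$, and $\frac{\partial^2E}{\partial x\partial y}<0$
almost everywhere on each horizontal line and on each vertical line.
\end{enumerate}
It is \textit{non-degenerate} if $\inf_xE(x,x)>\bar E$.
\end{hypotheses}

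The substrate is a non-empty locally finite set $\omega\subset\R$. A
\textit{pattern} is a non-empty intersection of $\omega$ with a bounded open
interval.

\begin{definition}
The set $\omega$ is \textit{quasi-periodic} if the gaps between its consecutive
points take finitely many values and if, for each $\rho>0$, there is $M(\rho)$
with the following property: given a pattern $P$ of diameter less than $\rho$,
every open interval of length $M(\rho)$ contains a pattern of the form $P+t$. It
is \textit{linearly repetitive} if one can take $M(\rho)\leq A\rho+B$ for some
constants $A$ and $B$.
\end{definition}

\begin{definition}
The model $E$ is \textit{pattern equivariant} with respect to $\omega$ if there
is $\varsigma_0>0$ such that, whenever $P$ and $P+t$ are patterns of diameter
greater than $2\varsigma_0$,
\[
\forall\,x,y\in[\min P+\varsigma_0,\max P-\varsigma_0],\qquad
E(x+t,y+t)=E(x,y).
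\]
\end{definition}

The next statement contains theorem~\ref{thm:intro}. It is the main theorem
of~\cite{GPT24}, except that the bounds given there on upper and lower limits
are sharpened to exact limits.

\begin{theorem}\label{thm:main}
Let $E$ be a non-degenerate weakly twist interaction model. There are constants
$K>0$ and $0<r<R$ with the following properties.
\begin{enumerate}
\item Ma\~n\'e calibrated configurations exist. Each of them is strictly
monotone, with $r\leq|x_{k+1}-x_k|\leq R$ for all $k$.
\item Weak KAM solutions exist. Each solution $u$ is $K$-Lipschitz, and
$\argmin\{u(\cdot)+E(\cdot,y)\}\subset[y-R,y+R]$ for all $y$.
\end{enumerate}
If $E$ is also pattern equivariant with respect to a linearly repetitive
quasi-periodic set, there are $\gamma>0$ and $\epsilon\in\{1,-1\}$ for which the
following holds.
\begin{enumerate}
\addtocounter{enumi}{2}
\item Each weak KAM solution $u$ is of exactly one of three types:
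\begin{itemize}
\item type I: $(\epsilon x_k)_k$ is increasing for every $u$-calibrated
configuration $(x_k)_k$, and
\[
\lim_{x\to\pm\infty}\frac{u(x)}{x}=0;
\]
\item type II: $(\epsilon x_k)_k$ is decreasing for every $u$-calibrated
configuration $(x_k)_k$, and
\[
\lim_{x\to+\infty}\frac{u(\epsilon x)}{|x|}=-\gamma,\qquad
\lim_{x\to-\infty}\frac{u(\epsilon x)}{|x|}=\gamma;
\]
\item type III: no configuration is $u$-calibrated, and
\[
\lim_{x\to+\infty}\frac{u(\epsilon x)}{|x|}=-\gamma,\qquad
\lim_{x\to-\infty}\frac{u(\epsilon x)}{|x|}=0.
\]
\end{itemize}
\item All three types occur, and each solution of type I or II calibrates some
configuration.
\item The difference of two solutions of the same type is bounded.
\end{enumerate}
\end{theorem}

Only the growth rates require the substrate. Let $\W_+$ be the set of weak KAM
solutions that calibrate an increasing configuration, $\W_-$ the set of those
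that calibrate a decreasing one, and $\W_0$ the set of those that calibrate no
configuration.

\begin{theorem}\label{thm:structure}
For every non-degenerate weakly twist interaction model, the sets $\W_+$, $\W_-$
and $\W_0$ are non-empty and partition the set of weak KAM solutions. Choose
$u_+\in\W_+$ and $u_-\in\W_-$, and put $u_0:=\min\{u_+,u_-\}$. Then $u_0=u_+$
near $-\infty$ and $u_0=u_-$ near $+\infty$. For $*\in\{+,-,0\}$, a solution $u$
lies in $\W_*$ if and only if $u-u_*$ is bounded.
\end{theorem}

Subtracting a constant from $E$ affects neither the hypotheses nor the
conclusions, so \textit{we assume from now on that $\bar E=0$}. The Lax-Oleinik
operator
\[
T[u](y):=\inf_{x\in\R}\{u(x)+E(x,y)\}\in[-\infty,+\infty)
\]
is defined for every function $u\colon\R\to\R$, and it commutes with pointwise
infima. The words ``by symmetry'' refer to the replacement of $E(x,y)$, $u(x)$
and $\omega$ by $E(-x,-y)$, $u(-x)$ and $-\omega$, which preserves the
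hypotheses and reverses the order of $\R$.

Section~\ref{sec:busemann} builds a solution from any Ma\~n\'e calibrated
configuration. Section~\ref{sec:twist} proves theorem~\ref{thm:structure} and
items~1 and~2 of theorem~\ref{thm:main}, and section~\ref{sec:LR} proves the
remaining items. In appendix~\ref{app:frequencies}, which the main proof does
not use, linear repetitivity is weakened to uniform pattern frequencies.

\section{Ma\~n\'e calibration and Busemann functions}\label{sec:busemann}

Only (H1-3) are assumed in this section. The sequence $(e_n)$ is superadditive,
so Fekete's lemma gives
\begin{equation}\label{eq:fekete}
e_n\leq0\qquad\text{and}\qquad e_n/n\to0.
\end{equation}
A chain is \textit{closed} if $x_n=x_0$. Running $k$ times through a closed
chain gives $kE(x_0,\ldots,x_n)\geq e_{kn}=o(k)$, so its action is non-negative.
Thus $S$ is finite, and concatenation of chains yields
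\[
S(x,z)\leq S(x,y)+S(y,z),\qquad S(x,y)+S(y,x)\geq0.
\]
By (H1) and (H2), $E$ is bounded on each strip $\{|y-x|\leq\rho\}$. Let $C>0$ be
an upper bound for $\rho=1$. Joining $x$ and $y$ by $\lfloor|y-x|\rfloor+1$
equal steps, in either direction, we obtain
\begin{equation}\label{eq:growth}
|S(x,y)|\leq C(1+|y-x|).
\end{equation}
By (H3), we can therefore fix $R>0$ such that
\begin{equation}\label{eq:R}
|y-x|\geq R\quad\Longrightarrow\quad E(x,y)\geq S(x,y)+C.
\end{equation}
We set $K:=L(2R)$.

\begin{lemma}\label{lem:apriori}
A function $u\colon\R\to\R$ is a weak KAM solution if and only if $T[u]=u$. In
that case:
\begin{enumerate}
\item $u(y)-u(x)\leq S(x,y)$, and $u$-calibrated sequences are Ma\~n\'e
calibrated;
\item $u$ is $K$-Lipschitz, and
$\argmin\{u(\cdot)+E(\cdot,y)\}\subset[y-R,y+R]$;
\item every point is the last term of a $u$-calibrated ray.
\end{enumerate}
\end{lemma}

\begin{proof}
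A weak KAM solution is fixed by $T$. Conversely, let $T[u]=u$. Summing
$u(y)-u(x)\leq E(x,y)$ along chains gives the inequality in item~1, and a chain
of action $u(y)-u(x)$ from $x$ to $y$ then realizes $S(x,y)$. If $|y-x|\geq R$,
then $u(x)+E(x,y)\geq u(y)+C$ by~\eqref{eq:R}, so such points $x$ do not
contribute to the infimum $T[u](y)$. Hence, for $|z-y|\leq R$,
\[
u(z)\leq\inf_{|x-y|\leq R}\{u(x)+E(x,z)\}\leq u(y)+K|z-y|.
\]
This proves item~2. By compactness the infimum $T[u](y)$ is attained, so $u$ is
a weak KAM solution. Choosing minimizers successively gives item~3.
\end{proof}

\begin{proposition}\label{prop:busemann}
Every Ma\~n\'e calibrated configuration $(x_k)_{k\in\Z}$ is $u$-calibrated for
some weak KAM solution $u$.
\end{proposition}

\begin{proof}
Choose real numbers $c_k$ with $c_{k+1}-c_k=E(x_k,x_{k+1})$, and put
\[
v_k(y):=c_k+S(x_k,y).
\]
Then $T[v_k](y)-c_k$ is the infimum of the actions of the chains from $x_k$ to
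$y$ with at least two steps. Prefixing $x_k$ to any chain from $x_{k+1}$ to $y$
produces such a chain. Therefore
\begin{equation}\label{eq:sandwich}
v_k\leq T[v_k]\leq v_{k+1}.
\end{equation}
Let $u:=\inf_kv_k=\lim_{k\to-\infty}v_k$. By Ma\~n\'e calibration,
$v_k(x_j)=c_j$ for $k<j$, so $u(x_j)=c_j$ for all $j$. The function $u$ is
finite, because $v_k(y)\geq v_k(x_0)-S(y,x_0)$. Taking the infimum over $k$
in~\eqref{eq:sandwich} gives $T[u]=u$, and lemma~\ref{lem:apriori} applies.
\end{proof}

\section{Non-degenerate twist models}\label{sec:twist}

We now assume also (H4) and $\eta:=\inf_xE(x,x)>0$. The twist condition is used
only once, in the identity
\[
E(x,y,z)-E(x,z)-E(y,y)
=\int_x^y\!\!\int_y^z\frac{\partial^2E}{\partial x\partial y}(s,t)\,dt\,ds.
\]
Its right-hand side is non-negative when $(y-x)(z-y)\leq0$. Thus
\begin{equation}\label{eq:deletion}
E(x,y,z)\geq E(x,z)+\eta\quad
\text{unless $y$ is strictly between $x$ and $z$.}
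\end{equation}

\begin{lemma}\label{lem:chains}
Let $r:=\eta/(2K)$.
\begin{enumerate}
\item A closed chain with $n$ steps has action at least $n\eta$.
\item For all $x,y$, there is a Ma\~n\'e calibrated chain from $x$ to $y$.
\item The jumps of a Ma\~n\'e calibrated sequence are shorter than $R$. If the
sequence has at least three terms, it is strictly monotone. If it is a ray or a
configuration, its jumps have length at least $r$.
\item For all $x,y$, one has $S(x,y)+S(y,x)\geq2\eta|y-x|/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Item 1.} The case $n=1$ is the definition of $\eta$. If $n\geq2$, view
the chain as a cycle and delete a largest term. By~\eqref{eq:deletion} the
action drops by at least $\eta$, and we conclude by induction.

\smallskip
\textit{Item 2.} Consider the chains from $x$ to $y$ of action at most $E(x,y)$.
Closing them with the step $(y,x)$, we see from item~1 that their number of
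steps is bounded. By (H1) and (H3) their jumps are then bounded too. By
compactness one of them has least action, and each of its subchains has least
action between its own endpoints.

\smallskip
\textit{Item 3.} Consecutive terms $x,y$ satisfy $E(x,y)=S(x,y)$, so $|y-x|<R$
by~\eqref{eq:R}. If $z$ is the next term, then $E(x,y,z)=S(x,z)\leq E(x,z)$.
By~\eqref{eq:deletion}, $y$ is strictly between $x$ and $z$. The same inequality
and (H2) give
\[
\eta\leq E(y,y)\leq\big[E(y,y)-E(x,y)\big]+\big[E(x,z)-E(y,z)\big]
\leq2K|y-x|.
\]

\textit{Item 4.} Ma\~n\'e calibrated chains from $x$ to $y$ and from $y$ to $x$
together form a closed chain with at least $2|y-x|/R$ steps. Apply item~1.
\end{proof}

\begin{lemma}\label{lem:limit}
Suppose that, for each $n\geq1$, some Ma\~n\'e calibrated chain starts in
$(-\infty,-n]$ and ends in $[n,+\infty)$. Then there is an increasing Ma\~n\'e
calibrated configuration. If all these chains are calibrated by a weak KAM
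solution $u$, the configuration can be taken $u$-calibrated.
\end{lemma}

\begin{proof}
The $n$-th chain is increasing with jumps shorter than $R$. Index it as
$(x^n_k)_k$ with $0\leq x^n_0<R$. Then $|x^n_k|\leq(|k|+1)R$, so each $k\in\Z$
is an index for $n$ large, and a diagonal subsequence converges to a
non-decreasing configuration. Ma\~n\'e calibration means that
$E(x_i,\ldots,x_j)\leq E(x_i,y_1,\ldots,y_m,x_j)$ for all $i<j$, $m\geq0$ and
$y_1,\ldots,y_m$. These inequalities pass to the limit, and so do the equalities
defining $u$-calibration. The limit is strictly increasing by
lemma~\ref{lem:chains}.
\end{proof}

The next lemma says that a single ray determines a solution on a half-line, up
to a bounded error. Let $D:=4C(1+R)$.

\begin{lemma}\label{lem:ray}
Let $u$ be a weak KAM solution and $(x_k)_{k\leq0}$ a $u$-calibrated ray. Then
\[
|u(b)-u(a)-S(a,b)|\leq D
\]
for all $a\leq b\leq x_0$ if the ray is increasing, and for all
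$a\geq b\geq x_0$ if it is decreasing.
\end{lemma}

\begin{proof}
Put $d(x,y):=S(x,y)-u(y)+u(x)$. This function satisfies the triangle inequality,
and $d(x_i,x_j)=0$ for $i<j$. By lemma~\ref{lem:apriori} and~\eqref{eq:growth},
\[
0\leq d(x,y)\leq S(x,y)+S(y,x)\leq2C(1+|y-x|).
\]
By symmetry, assume the ray is increasing. Its jumps lie in $[r,R]$, so there
are largest indices $i\leq j$ with $x_i\leq a$ and $x_j\leq b$, and these two
terms are within $R$ of $a$ and $b$. Hence
$d(a,b)\leq d(a,x_i)+d(x_j,b)\leq D$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:structure}]
\textit{Step 1. Three solutions.} Apply lemma~\ref{lem:limit} to Ma\~n\'e
calibrated chains from $-n$ to $n$, and then proposition~\ref{prop:busemann}.
This shows that $\W_+\neq\emptyset$, and $\W_-\neq\emptyset$ by symmetry. A
calibrated configuration is unbounded in both directions, so
lemma~\ref{lem:ray} gives, for any $u_\pm\in\W_\pm$ and all $a\leq b$,
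\begin{equation}\label{eq:compare}
\begin{aligned}
|u_+(b)-u_+(a)-S(a,b)|&\leq D,\\
|u_-(a)-u_-(b)-S(b,a)|&\leq D.
\end{aligned}
\end{equation}
By item~4 of lemma~\ref{lem:chains}, the difference $w:=u_+-u_-$ satisfies
\[
w(b)-w(a)\geq2\eta(b-a)/R-2D.
\]
Thus $w(x)\to\pm\infty$ as $x\to\pm\infty$. It follows that $u_0=u_+$ near
$-\infty$, that $u_0=u_-$ near $+\infty$, and that no two of $u_+,u_-,u_0$ have
a bounded difference. As $T$ commutes with minima, $u_0$ is a weak KAM solution.

\smallskip
\textit{Step 2. If $u\in\W_*$, then $u-u_*$ is bounded.} For $*=\pm$, this holds
because $u$ and $u_*$ both satisfy the same line of~\eqref{eq:compare}. Let
$u\in\W_0$, and for each $n\geq1$ take a $u$-calibrated ray ending at $n$. If
all these rays were increasing, lemma~\ref{lem:limit} would provide a
$u$-calibrated configuration. So one of them is decreasing, and $u-u_-$ is
bounded near $+\infty$ by lemma~\ref{lem:ray} and~\eqref{eq:compare}. By
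symmetry $u-u_+$ is bounded near $-\infty$. The continuous function $u-u_0$ is
therefore bounded.

\smallskip
\textit{Step 3. Conclusion.} Calibrated configurations are monotone, so every
solution belongs to some $\W_*$. By step~1, it is at bounded distance from at
most one of $u_+,u_-,u_0$. With step~2, this shows that the three sets are
disjoint and that the converse of step~2 holds. In particular $u_0\in\W_0$.
\end{proof}

Items~1 and~2 of theorem~\ref{thm:main} are now proved: existence comes from
step~1, and the bounds, including $r<R$, from lemmas~\ref{lem:apriori}
and~\ref{lem:chains}.

\section{Linearly repetitive substrates}\label{sec:LR}

Assume in addition that $E$ is pattern equivariant with respect to a
quasi-periodic set $\omega$. By repetitivity, there is $G>0$ such that every
open interval of length $G$ meets $\omega$. For $a<b$, the pattern
\[
P(a,b):=\omega\cap(a-\varsigma_0-G,\ b+\varsigma_0+G)
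\]
extends beyond $[a,b]$ by more than $\varsigma_0$ on each side. By items~2 and~3
of lemma~\ref{lem:chains}, $S(a,b)$ depends only on the restriction of $E$ to
$[a,b]^2$. Consequently
\begin{equation}\label{eq:local}
P(a,b)+t\ \text{ is a pattern}\quad\Longrightarrow\quad S(a+t,b+t)=S(a,b).
\end{equation}

\begin{lemma}\label{lem:slopes}
If $\omega$ is linearly repetitive, the following limits exist:
\[
\sigma_+:=\lim_{b-a\to+\infty}\frac{S(a,b)}{b-a},\qquad
\sigma_-:=\lim_{b-a\to+\infty}\frac{S(b,a)}{b-a}.
\]
\end{lemma}

\begin{proof}
By symmetry it is enough to treat the first quotient. Let $p$ be its upper limit
and $q$ its lower limit; both are finite by~\eqref{eq:growth}. Linear
repetitivity and~\eqref{eq:local} provide a constant $N>2$ such that, whenever
$b-a\geq1$, every interval of length $(N-2)(b-a)$ contains a translate $[a',b']$
of $[a,b]$ with $S(a',b')=S(a,b)$.

Given $\delta>0$, choose $[a,b]$ of length $\ell\geq1$ with
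$S(a,b)\leq(q+\delta)\ell$, and with $\ell$ so large that
$S(x,y)\leq(p+\delta)(y-x)$ whenever $y-x\geq\ell$. Every interval $[x,y]$ of
length $N\ell$ contains a translate $[a',b']$ as above at distance at least
$\ell$ from both endpoints. Hence
\[
S(x,y)\leq S(x,a')+S(a',b')+S(b',y)\leq\big((N-1)p+q+N\delta\big)\ell.
\]
Now cut an arbitrarily long interval into pieces of length $N\ell$ and one
shorter piece, whose contribution is bounded by~\eqref{eq:growth}. The triangle
inequality gives $Np\leq(N-1)p+q+N\delta$, that is, $p\leq q+N\delta$. As $N$
does not depend on $\delta$, we get $p=q$.
\end{proof}

\begin{lemma}\label{lem:zero}
Whenever the limits $\sigma_+$ and $\sigma_-$ exist, one of them is zero and the
other is at least $2\eta/R$.
\end{lemma}

\begin{proof}
Item~4 of lemma~\ref{lem:chains} gives $\sigma_++\sigma_-\geq2\eta/R$, so we
have to show that $\min\{\sigma_+,\sigma_-\}=0$.

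Along an increasing Ma\~n\'e calibrated configuration, $S(x_0,x_n)\geq e_n$ and
$x_n-x_0\geq rn$. Thus $\sigma_+\geq0$ by~\eqref{eq:fekete}, and $\sigma_-\geq0$
by symmetry.

Since $e_n\leq0$, some chain with $n$ steps has action at most $1$. Let it go
from $a_n$ to $b_n$. Closing it and using item~1 of lemma~\ref{lem:chains}, we
find $E(b_n,a_n)\geq(n+1)\eta-1$. As $E$ is bounded on strips,
$|b_n-a_n|\to+\infty$. But $S(a_n,b_n)\leq1$, so $\sigma_+$ and $\sigma_-$
cannot both be positive.
\end{proof}

\begin{proof}[Proof of items 3, 4 and 5 of theorem~\ref{thm:main}]
Suppose $\sigma_+=0$, and put $\epsilon:=1$ and $\gamma:=\sigma_->0$.
By~\eqref{eq:compare},
\[
\lim_{b-a\to+\infty}\frac{u_+(b)-u_+(a)}{b-a}=0,\qquad
\lim_{b-a\to+\infty}\frac{u_-(b)-u_-(a)}{b-a}=-\gamma.
\]
So $u_+$, $u_-$ and $u_0$ have the limits required in types I, II and III
respectively, and a bounded perturbation does not change these limits. By
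theorem~\ref{thm:structure}, the three types are exactly $\W_+$, $\W_-$ and
$\W_0$, and items~3, 4 and~5 follow. If $\sigma_-=0$, the same holds by symmetry
with $\epsilon:=-1$, $\gamma:=\sigma_+$, and $\W_+$, $\W_-$ exchanged.
\end{proof}

\appendix

\section{Substrates with uniform pattern frequencies}\label{app:frequencies}

A quasi-periodic set has \textit{uniform pattern frequencies} if, for every
pattern $P$, the quotient
\[
\frac{1}{b-a}\,\#\{t\in[a,b):P+t\text{ is a pattern}\}
\]
converges as $b-a\to+\infty$. Linearly repetitive sets have this
property~\cite{LP}. So do all Sturmian sets, although they are linearly
repetitive only when their rotation number has bounded partial quotients
(see~\cite{DL,LP}). Repetitivity functions of superlinear growth were left open
in~\cite{GPT24}. They can be handled here because~\eqref{eq:compare} makes $S$
additive in each direction up to a bounded error.

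\begin{proposition}
Theorem~\ref{thm:main} remains true if linear repetitivity is replaced by
uniform pattern frequencies.
\end{proposition}

\begin{proof}
Linear repetitivity was used only in lemma~\ref{lem:slopes}, so by symmetry it
suffices to show that $\sigma_+$ exists. Fix $\ell>0$ and let
$f(x):=S(x,x+\ell)$. This function is bounded, and it is measurable as an
infimum of continuous functions. List $\omega$ in increasing order as
$(q_k)_{k\in\Z}$. By~\eqref{eq:local}, there is $m\geq1$ such that
$\int_{q_k}^{q_{k+1}}f$ depends only on the translation class of the pattern
$\{q_{k-m},\ldots,q_{k+m}\}$. There are finitely many such classes and each has
a frequency, so $\frac1{b-a}\int_a^bf$ converges as $b-a\to+\infty$.

By~\eqref{eq:compare}, $f(x)$ is within $D$ of $u_+(x+\ell)-u_+(x)$, whose
integral over $[a,b]$ is $\int_b^{b+\ell}u_+-\int_a^{a+\ell}u_+$. Since $u_+$ is
$K$-Lipschitz, a second use of~\eqref{eq:compare} gives
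\[
\Big|\int_a^bf-\ell\,S(a,b)\Big|\leq D(b-a)+K\ell^2+D\ell.
\]
The upper and lower limits of $S(a,b)/(b-a)$ thus differ by at most $2D/\ell$,
and $\ell$ is arbitrary.
\end{proof}

\end{document}
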